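\documentclass{amsart}
\usepackage{amssymb,amsthm}
\title{Minimal Recurrence Relations for Exceptional Hermite Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_2}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hh}{\hat{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Wr}{\operatorname{Wr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the stabilizer ring of every exceptional Hermite family. The least order of a recurrence relation is shown to take an explicit value exactly when the nonzero zeros of the underlying Wronskian are simple, as Veselov conjectured. A $2$-adic argument bounds the multiplicities of these zeros for all partitions. It proves their simplicity for several new classes, including all partitions with at most three parts and almost all partitions with any given number of parts.
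\end{abstract}

\maketitle

\section{Introduction}

To each partition $\lambda$ of an integer $N$ there corresponds a family of exceptional Hermite polynomials, built from a Wronskian $\eta$ of classical Hermite polynomials \cite{GGM}. Such a family omits $N$ degrees. In place of the three-term recurrence it satisfies longer recurrences, in which multiplication by $x$ is replaced by multiplication by a polynomial $f$.

G\'omez-Ullate, Kasman, Kuijlaars and Milson \cite{GKKM} constructed the recurrence explicitly for every $f$ in the stabilizer ring $\cS$ of the family. They identified $\cS$, and with it the shortest recurrence, under the hypothesis that all zeros of $\eta$ are simple. The shortest recurrence then has order $2N+3$, as conjectured in \cite{Duran15,MT,Odake}. Kasman and Milson \cite{KM} later interpreted $\cS$ in terms of the adelic Grassmannian.

The hypothesis on $\eta$ is the difficult point. The origin can be a multiple zero. Veselov conjectured in the 1990s that no other point can be \cite{FHV}, and this remains open. It is known for Wronskians of two Hermite polynomials \cite{GG}, for consecutive degrees \cite{Duran20}, for the partitions $(n,k,k-1,\dots,1)$ \cite{Grosu}, and for the Okamoto polynomials \cite{FOU}. Recently it was proved for the degrees $l,l+4,l+8,\dots$ with $0<l<4$ \cite{WZ}.

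Our main result (Theorem~\ref{thm:main}) gives an explicit value for the minimal order, which is correct if and only if $\lambda$ satisfies Veselov's conjecture, and it proves both assertions in new cases. These include every partition whose diagram does not contain the staircase $(4,3,2,1)$, and every partition with at most three hook lengths divisible by $8$. They also include all but a proportion $\ell^{3/2}\log_2(\ell+M)/(M+1)$ of the partitions in an $\ell\times M$ box. For an arbitrary partition, we show that the multiplicity of a nonzero zero is at most the number of rows of the largest staircase contained in $\lambda$. We do not prove Veselov's conjecture in full.

The description of $\cS$ is a short step from the work of Haese-Hill, Halln\"as and Veselov \cite{HHV}, and the answer is a ring of quasi-invariants in the sense of \cite{CV}. The substance of the paper is the study of the zeros. Cores and quotients were brought to this problem in \cite{BDS}, and Newton polygons at odd primes in \cite{Grosu}. We work at the prime $2$ and expand Schur functions in Witt coordinates, by means of the Artin--Hasse exponential. The leading terms are governed by the $2$-core tower, which Macdonald \cite{Mac71} used to study character degrees.

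\section{Background}

\subsection{Exceptional Hermite Polynomials}

Let $K=\{k_1<\dots<k_\ell\}\subset\N_0$. It is the \emph{index set} of the partition $\lambda$ with parts $\lambda_i=k_i-i+1$. Parts equal to zero are allowed and only affect normalizations. With $N=\sum\lambda_i$, put
\[
\eta=\Wr[H_{k_1},\dots,H_{k_\ell}],\qquad
\hh(n,x)=\Wr[H_{k_1},\dots,H_{k_\ell},H_{n+\ell-N}].
\]
The polynomial $\hh(n,x)$ has degree $n$ if $n+\ell-N\in\N_0\setminus K$, and is taken to be zero otherwise. Let $\cU$ be the span of these polynomials, and let $\cS=\{f\in\C[x]:f\cU\subset\cU\}$.

A \emph{recurrence relation with eigenvalue $f$} is an identity
\begin{equation}\label{eq:rec}
f(x)\hh(n,x)=\sum_{j=-s}^{s}\gamma_j(n)\hh(n+j,x)
\end{equation}
valid for all $n$. Its \emph{order} is $2s+1$ for the least possible $s$. Clearly \eqref{eq:rec} forces $f\in\cS$. Conversely, the main theorem of \cite{GKKM} gives an explicit relation for every $f\in\cS$. The \emph{minimal order} of the family is the least order that occurs for a nonconstant $f$.

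\subsection{Quasi-Invariance}\label{sec:quasi}

We use three known facts, valid for every $\lambda$.
\begin{enumerate}
\item[(Q1)] Each zero $x_0$ of $\eta$ has multiplicity $m(m+1)/2$ for some integer $m=m(x_0)$. The Laurent series of $x^2-2(\log\eta)''$ at $x_0$ has no term $(x-x_0)^{2i-1}$ with $0\le i\le m$. These are the trivial monodromy conditions of \cite{DG}; see \cite[\S2]{HHV}.
\item[(Q2)] A polynomial $p$ lies in $\cU$ if and only if, at each zero $x_0$ of $\eta$, the function $(x-x_0)^{m}e^{-x^2/2}p/\eta$ is analytic and its derivatives of orders $1,3,\dots,2m-1$ vanish \cite[Proposition 1]{HHV}.
\item[(Q3)] The nonzero $\hh(n,x)$ are orthogonal, with nonzero norms, for the bilinear form $\int pq\,e^{-x^2}\eta^{-2}dx$ taken along a horizontal line slightly above the real axis \cite[Theorem 1]{HHV}.
\end{enumerate}

\subsection{Cores and Quotients}

We recall some notions from \cite[\S I.1, Example 8]{Mac}. The $q$-quotient of $\lambda$ has $q$ components, with index sets $\{n\ge 0:qn+a\in K\}$ for $0\le a<q$. Their total size is the number of hook lengths of $\lambda$ divisible by $q$. If this number is zero, $\lambda$ is a $q$-core. Equivalently, $k-q\in K$ whenever $k\in K$ and $k\ge q$. The $2$-cores are the staircases. An index set with $\delta$ more odd than even elements has a $2$-core of size $\delta(\delta+1)/2$.

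Let $w_k=w_k(\lambda)$ be the number of hook lengths divisible by $2^k$, and put
\[
\alpha_k=\alpha_k(\lambda)=w_k-2w_{k+1}.
\]
Then $\alpha_k$ is the total size of the $2$-cores of the components of the $2^k$-quotient, and $N=\sum_k2^k\alpha_k$. We write $\alpha_0=\kappa(\kappa+1)/2$.

The coefficient of $t^n$ in $\exp(zt-t^2/2)$ is a multiple of $H_n(z/\sqrt2)$. By \cite[Theorem 3.1]{BDS}, the Wronskian in $z$ of the coefficients indexed by $K$ equals
\begin{equation}\label{eq:R}
z^{\alpha_0}R(z^2),\qquad R\in\Q[y],\quad \deg R=w_1,\quad R(0)\ne0 .
\end{equation}
Thus $\eta$ is a constant multiple of $x^{\alpha_0}R(2x^2)$. We say that $\lambda$ has \emph{Veselov's property} if $R$ has no multiple zero.

\begin{definition}
For $j\ge1$, let $r_j(\lambda)$ be the number of components $\nu$ of the $2^{j-1}$-quotient of $\lambda$ for which $\alpha_1(\nu)>0$. Put $r(\lambda)=\max_j r_j(\lambda)$.
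\end{definition}

\begin{lemma}\label{lem:r}
If $\lambda$ does not contain the staircase with $s+1$ rows, then $r(\lambda)\le s$. In particular $r(\lambda)\le\ell$. Moreover, $r(\lambda)\le3$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\lambda$ does not contain $(4,3,2,1)$;
\item[(ii)] at most three hook lengths of $\lambda$ are divisible by $8$;
\item[(iii)] the number of standard tableaux of shape $\lambda$ is not divisible by $8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the first hypothesis there is an $a\le s$ such that, once the $a$ largest parts are deleted, all remaining parts are at most $s-a$. So $K$ differs from an initial interval of $\N_0$ in at most $s$ elements. A residue class containing none of these elements gives an empty component. This proves the first claim and (i).

Since $\alpha_j(\lambda)=\sum_\nu\alpha_1(\nu)$, we have $r_j\le\min(2^{j-1},\alpha_j)$. For $j\ge3$ we have $\alpha_j\le w_3$, which gives (ii).

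By the hook formula, the exponent of $2$ in the number of tableaux is $\sum_{k\ge0}\alpha_k$ minus the binary digit sum of $N$ (cf.\ \cite{Mac71}). If $\alpha_j\ge4$, then four of the summands $2^j$ in $N=\sum2^k\alpha_k$ can be merged into one, so this exponent is at least $3$. This gives (iii).
\end{proof}

\section{Schur Functions in Witt Coordinates}

For a power series $G=\sum g_nt^n$ with $g_0=1$, let
\[
\bg_n=(g_{k-n})_{k\in K},\qquad s_\lambda[G]=\det(\bg_0,\dots,\bg_{\ell-1}),
\]
where $g_n=0$ for $n<0$. This is the Jacobi--Trudi formula for the Schur function. For $G=\exp(zt-t^2/2)$ it gives \eqref{eq:R}.

When $G$ has coefficients in a field, let $C_K$ be the space of polynomials $c(t)$ such that $cG$ has no term $t^k$ with $k\in K$. An integer $n\ge0$ is the degree of an element of $C_K$ exactly when $\bg_n$ lies in the span of $\bg_0,\dots,\bg_{n-1}$. We call the other integers $n\ge0$ \emph{gaps}. The vectors $\bg_k$ with $k\in K$ form a unitriangular matrix, so there are exactly $\ell$ gaps.

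The Artin--Hasse exponential $E(t)=\exp\sum_{k\ge0}t^{2^k}/2^k$ has coefficients in the ring $\Z_{(2)}$ of rationals with odd denominator \cite[Ch.~7]{Robert}. For indeterminates $X_0,X_1,\dots$ we have
\begin{equation}\label{eq:witt}
\prod_{i\ge0}E(X_it^{2^i})=\exp\sum_{k\ge0}\frac{t^{2^k}}{2^k}\sum_{i=0}^k2^iX_i^{2^{k-i}}.
\end{equation}
Let $S_\lambda\in\Z_{(2)}[X_0,X_1,\dots]$ be the value of $s_\lambda$ on this series. We assign to the monomial $\prod X_i^{n_i}$ the degrees
\[
W_k=\sum_{i\ge k}2^{i-k}n_i,\qquad k\ge0 .
\]
Every monomial of $S_\lambda$ has $W_0=N$.

\begin{lemma}\label{lem:top}
Every monomial of $S_\lambda$ has $W_k\le w_k$. The terms with $W_k=w_k$ add up to
\[
\pm S_\gamma(X_0,\dots,X_{k-1},0,\dots)\prod_\nu S_\nu(X_k,X_{k+1},\dots),
\]
where $\gamma$ is the $2^k$-core of $\lambda$ and $\nu$ runs over the $2^k$-quotient.
\end{lemma}

\begin{proof}
Put $q=2^k$ and write \eqref{eq:witt} as $G_1(t)G_2(t^q)$, where $G_1$ collects the factors with $i<k$. Then
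\[
S_\lambda=\sum_\sigma s_\sigma[G_1]\,s_{\lambda/\sigma}[G_2(t^q)].
\]
The Jacobi--Trudi determinant of the last factor splits into blocks according to residues modulo $q$. It therefore vanishes unless $\sigma$ has $q$-core $\gamma$. In that case it is, up to sign, the product of the skew Schur functions of the $q$-quotients evaluated on $G_2$ \cite[\S I.5, Example 24]{Mac}. The term indexed by $\sigma$ is homogeneous with $W_k=(N-|\sigma|)/q$. This is at most $w_k$, with equality only for $\sigma=\gamma$.
\end{proof}

For a partition $\nu$ with $4$-core $\gamma$, put $F_\nu(u)=S_\gamma(1,u,0,\dots)$. For $j\ge1$ define
\[
V_j(u)=\prod_\nu F_\nu(u),\qquad
\Psi_j=X_{j-1}^{2\alpha_j}\prod_{k\ne j}X_k^{\alpha_k},
\]
where $\nu$ runs over the $2^{j-1}$-quotient of $\lambda$.

\begin{lemma}\label{lem:lead}
\begin{enumerate}
\item[(a)] The only monomial with $W_k=w_k$ for all $k$ is $\prod X_k^{\alpha_k}$, and its coefficient in $S_\lambda$ is a unit of $\Z_{(2)}$.
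\item[(b)] The terms of $S_\lambda$ with $W_k=w_k$ for all $k\ne j$ add up to $\epsilon_j\Psi_jV_j(X_j/X_{j-1}^2)$, where $\epsilon_j$ is a unit of $\Z_{(2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma$ is a $2$-core, Lemma~\ref{lem:top} shows that $S_\gamma$ depends only on $X_0$. Choose the other variables so that \eqref{eq:witt} becomes $e^{X_0t}$. We find that $S_\gamma$ is $X_0^{|\gamma|}$ divided by the product of the hook lengths of $\gamma$, and these are all odd.

Now apply Lemma~\ref{lem:top} repeatedly with $k=1$. The terms with $W_k=w_k$ for all $k<j$ add up to a unit times
\[
\prod_{k<j-1}X_k^{\alpha_k}\ \prod_\nu S_\nu(X_{j-1},X_j,\dots),
\]
where $\nu$ runs over the $2^{j-1}$-quotient. Taking $j$ large gives (a).

For (b), apply Lemma~\ref{lem:top} with $k=2$ to each $S_\nu$, and then apply (a) to the components of the $4$-quotient of $\nu$. The $4$-core of $\nu$ has size $\alpha_0(\nu)+2\alpha_1(\nu)$, so it contributes the factor $X_{j-1}^{\alpha_0(\nu)+2\alpha_1(\nu)}F_\nu(X_j/X_{j-1}^2)$. The $4$-quotients together contribute a unit times $\prod_{k>j}X_k^{\alpha_k}$.
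\end{proof}

\begin{lemma}\label{lem:sep}
The reduction of $F_\nu$ modulo $2$ has degree $\alpha_1(\nu)$ and no multiple root in $\Fbar$.
\end{lemma}

\begin{proof}
Passing to the $4$-core does not change $\alpha_1$, so we may assume that $\nu$ is a $4$-core. The degree is then given by Lemmas~\ref{lem:top} and~\ref{lem:lead}(a). Take an index set $K$ for $\nu$ with $\ell\ge2$ elements, and let $G=E(t)E(ut^2)$.

Put $\theta=t\,d/dt$ and $\theta_2=\theta(\theta-1)/2$. The operator $\theta_2$ multiplies $t^n$ by $\binom n2$ and satisfies
\[
\theta_2(cG)=(\theta_2c)G+(\theta c)(\theta G)+c\,\theta_2G .
\]
With $p=1+2u$, formula \eqref{eq:witt} gives
\begin{align*}
\theta G&=(t+pt^2+a)\,G,\\
\theta_2G&=\bigl((1+u)t^2+pt^3+(t+pt^2)a+b\bigr)G,
\end{align*}
where $a$ and $b$ are power series in $t^4$. Their coefficients lie in $\Z_{(2)}[u]$, because $G$ is invertible in $\Z_{(2)}[u][[t]]$.

Now specialize $u$ to a root $\xi\in\Fbar$ of $F_\nu$. Consider the power series $c$ for which $cG$ has no term $t^k$ with $k\in K$. Since $\nu$ is a $4$-core, this space is stable under multiplication by series in $t^4$. It is also stable under
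\[
G^{-1}\circ\theta\circ G=D+a,\qquad G^{-1}\circ\theta_2\circ G=D_2+aD+b,
\]
where
\[
D=\theta+t+t^2,\qquad D_2=\theta_2+(t+t^2)\theta+(1+\xi)t^2+t^3 .
\]
Hence $D$ and $D_2$ preserve $C_K$. They raise degrees by exactly $2$ and $3$.

Let $d$ be the least degree in $C_K$. No integer $n\ge d+2$ is a gap, so $\ell\le d+1$. On the other hand $d\le\ell-1$, because $F_\nu(\xi)=0$. Thus $d=\ell-1$, the gaps are $0,\dots,\ell-2$ and $\ell$, and
\[
\Delta=\det(\bg_0,\dots,\bg_{\ell-2},\bg_\ell)\ne0 .
\]

The series $G^{-1}\partial_uG$ is $t^2$ plus a series in $t^4$. The latter contributes nothing to the derivative of the determinant, since it replaces a row by a combination of the other rows. Therefore
\[
F_\nu'(\xi)=\det(\bg_0,\dots,\bg_{\ell-3},\bg_\ell,\bg_{\ell-1})+\det(\bg_0,\dots,\bg_{\ell-2},\bg_{\ell+1}).
\]
Take $c=t^{\ell-1}+\beta t^{\ell-2}+\cdots$ in $C_K$. Then $Dc=t^{\ell+1}+(\beta+1)t^\ell+\cdots$ also lies in $C_K$. These two linear relations among the $\bg_n$ show that the determinants equal $\beta\Delta$ and $(\beta+1)\Delta$. In characteristic $2$ their sum is $\Delta\neq0$.
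\end{proof}

\section{Multiplicity of the Zeros}

We now regard the zeros of $R$ as elements of $\C_2$. Let $v$ be the valuation with $v(2)=1$, and let $\fm=\{v>0\}$. Let $\LL$ be the maximal unramified extension of $\Q_2$.

For $z\neq0$, the series \eqref{eq:witt} equals $\exp(zt-t^2/2)$ when
\begin{equation}\label{eq:ghost}
X_0=z,\qquad X_0^2+2X_1=-1,\qquad \sum_{i=0}^kT_{k,i}=0\quad(k\ge2),
\end{equation}
where $T_{k,i}=2^iX_i^{2^{k-i}}$. For $k\geq1$ these equations define $X_k$ as a polynomial in $y=z^2$, and $S_\lambda=z^{\alpha_0}R(y)$. Put $u_k=X_k/X_{k-1}^2$, a rational function of $y$ over $\Q$. Then
\begin{equation}\label{eq:ratios}
T_{k+1,i}=2^{-i}T_{k,i}^2,\qquad \frac{T_{k+1,i+1}}{T_{k+1,i}}=2u_{i+1}^{2^{k-i}} .
\end{equation}

\begin{definition}
A point $y\ne0$ has \emph{level} $j\ge1$ if $v(u_k)=-\frac12$ for $1\le k<j$ and $v(u_j)\ge0$.
\end{definition}

\begin{lemma}\label{lem:level}
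Every zero of $R$ has a level. At a point of level $j$ we have $\Psi_j\ne0$ and
\begin{equation}\label{eq:approx}
\bigl|S_\lambda/\Psi_j-\epsilon_jV_j(u_j)\bigr|<1 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that, for some $k\geq1$, we have $|T_{k,k}|\ge|T_{k,i}|$ for all $i<k$. By \eqref{eq:ratios}, $|T_{k+1,k}|>|T_{k+1,i}|$ for all $i<k$. So \eqref{eq:ghost} gives $|T_{k+1,k+1}|=|T_{k+1,k}|$. Thus $v(u_{k+1})=-1$, and the same supposition holds for $k+1$. By induction, $v(u_{k'})=-1$ for all $k'>k$.

Let $j$ be the first index with $v(u_j)\ne-\frac12$, if there is one. By \eqref{eq:ratios}, the numbers $|T_{j+1,i}|$ increase strictly for $0\le i\le j-1$, and $|T_{j+1,j}|\ne|T_{j+1,j-1}|$. So exactly one of $|T_{j+1,0}|,\dots,|T_{j+1,j}|$ is largest, and $|T_{j+1,j+1}|$ equals it. This has three consequences:
\begin{itemize}
\item $v(u_k)=-1$ for all $k\ge j+2$;
\item $v(u_{j+1})\le-1$ if $v(u_j)<0$;
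\item $v(X_{j+1}/X_{j-1}^4)=-2$ if $v(u_j)\ge0$.
\end{itemize}

If $y$ has no level, it follows that all $u_k$ are defined and satisfy $|u_k|>1$. A monomial of $S_\lambda$ equals $z^N\prod_{k\ge1}u_k^{W_k}$. By Lemmas~\ref{lem:top} and~\ref{lem:lead}(a), one term is strictly larger than all the others. So $R(y)\ne0$.

If $y$ has level $j$, put $\tilde u_{j+1}=X_{j+1}/X_{j-1}^4$, and $\tilde u_k=u_k$ for $k\neq j,j+1$. Then $|\tilde u_k|>1$ for all $k\ne j$. We have $\Psi_j=z^N\prod_{k\ne j}\tilde u_k^{w_k}\ne0$, and a monomial $\prod X_i^{n_i}$ of $S_\lambda$ equals
\[
\Psi_j\,u_j^{n_j}\prod_{k\ne j}\tilde u_k^{\,W_k-w_k}.
\]
Now \eqref{eq:approx} follows from Lemmas~\ref{lem:top} and~\ref{lem:lead}(b).
\end{proof}

In the next lemma, $\C_2\langle s\rangle$ is the algebra of power series that converge on $|s|\le1$. Its Gauss norm $\|\cdot\|$ is the maximum modulus on that disc.

\begin{lemma}\label{lem:disc}
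Let $y$ have level $j$.
\begin{enumerate}
\item[(a)] $v(y)=0$ and $v(y^2+1)=2-2^{1-j}$.
\item[(b)] If $y'$ has level $j$ and $u_j(y')\equiv u_j(y)\pmod\fm$, then $v(y'-y)>1$.
\item[(c)] Every point $y+2s$ with $|s|\le1$ has level $j$, and there is a unit $c_j$ such that
\[
\bigl\|u_j(y+2s)-u_j(y)-c_js^{2^{j-1}}\bigr\|<1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q_k=1+2u_k$. Then $v(q_k-1)=\frac12$ for $k<j$, and $v(q_j-1)\ge1$. Equations \eqref{eq:ghost} give $q_1=-1/y$, so $y$ is a unit. For $1\le k<j$ they give
\begin{equation}\label{eq:step}
2u_k^2\,q_{k+1}=-(1+\rho_k),\qquad\text{that is,}\qquad (q_k-1)^2=-\frac{2(1+\rho_k)}{q_{k+1}},
\end{equation}
where $\rho_k=\sum_{i\le k-2}T_{k+1,i}/T_{k+1,k-1}$.

Thus $\rho_1=0$. For $k\ge2$, $\rho_k$ is a sum of monomials in $u_1^{-1},\dots,u_{k-1}^{-1}$. One of them is $2/(2u_{k-1}^2)^2$, of valuation $1$, and the others have valuation greater than $1$. By \eqref{eq:step}, $2u_{k-1}^2\equiv-1\pmod\fm$. Hence $\rho_k\equiv2\pmod{2\fm}$ for $2\le k<j$.

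(a) Let $\zeta^2=-1$ and $d_k=v(q_k-\zeta)$, so that $d_j=\frac12$. By \eqref{eq:step},
\[
(q_k-\zeta)(q_k+\zeta-2)=\frac{2\zeta}{q_{k+1}}\,(q_{k+1}+\zeta+\zeta\rho_k).
\]
Note that $\zeta\equiv-\zeta\equiv2-\zeta\pmod2$. So $d_{k+1}<1$ implies $d_k<1$ and $2d_k=1+d_{k+1}$. Hence $d_1=1-2^{-j}$, and $v(y^2+1)=v(q_1^2+1)=2d_1$.

(b) We show by descending induction that $q_k'\equiv q_k\pmod{2\fm}$, where primes denote values at $y'$. For $k=j$ this is the hypothesis. If it holds for $k+1$, then \eqref{eq:step} gives
\[
(q_k'-q_k)(q_k'+q_k-2)\in4\fm .
\]
The two factors differ by $2(q_k-1)\in2\fm$, so both lie in $2\fm$. The case $k=1$ is the claim.

(c) We prove the displayed estimate for $u_k$ in place of $u_j$, by induction on $k\le j$. For $k=1$ we have $u_1(y+2s)-u_1(y)=s/(y^2+2ys)$, so we may take $c_1=y^{-2}$.

Suppose the estimate holds up to some $k<j$. For $i\le k$ we then have $u_i(y+2s)=u_i(y)(1+\delta_i)$ with $\|\delta_i\|=|2|^{1/2}$. Consequently $\|\rho_k(y+2s)-\rho_k(y)\|<|2|$. Modulo elements of norm less than $|2|$, equation \eqref{eq:step} gives
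\[
q_{k+1}(y+2s)/q_{k+1}(y)\equiv(1+\delta_k)^{-2}\equiv1+\delta_k^2 .
\]
This proves the estimate for $k+1$, with the unit $c_{k+1}=c_k^2\,q_{k+1}(y)/(2u_k(y)^2)$. Together these estimates show that $y+2s$ has level $j$.
\end{proof}

\begin{theorem}\label{thm:mult}
Every nonzero zero of $\eta$ has multiplicity at most $r(\lambda)$. If $r(\lambda)\le3$, then $\lambda$ has Veselov's property. Moreover, $R$ has at most $\sum_{j\ge1}\alpha_j$ distinct irreducible factors over $\Q$.
\end{theorem}

\begin{proof}
Let $y$ be a zero of $R$, of multiplicity $\mu$ and level $j$. Let $\xi\in\Fbar$ be the residue of $u_j(y)$. Let $\bar V_j$ be the reduction of $V_j$, and let $r$ be its order of vanishing at $\xi$. By Lemma~\ref{lem:sep}, $\deg\bar V_j=\alpha_j$ and $r\le r_j(\lambda)$.

Evaluate the rational function $S_\lambda/\Psi_j$ at $y+2s$. By Lemmas~\ref{lem:level} and~\ref{lem:disc}(c), the result lies in $\C_2\langle s\rangle$ and has the same zeros as $R(y+2s)$ for $|s|\le 1$. Its reduction is a nonzero multiple of $\bar V_j(\xi+\bar c_js^{2^{j-1}})$. By Weierstrass preparation, $R$ therefore has exactly $2^{j-1}r$ zeros, counted with multiplicity, in the disc
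\[
B=\{y':v(y'-y)>1\}.
\]

Let $n=[\LL(y):\LL]$. Lemma~\ref{lem:disc}(a) shows that $\LL(y)$ has an element whose valuation has denominator $2^{j-1}$, so $n\ge2^{j-1}$. The Galois group over $\LL$ preserves $v$ and fixes the residue field. By Lemma~\ref{lem:disc}(b), all $n$ conjugates of $y$ lie in $B$. Hence
\begin{equation}\label{eq:count}
\mu n\le2^{j-1}r,
\end{equation}
and so $\mu\le r\le r(\lambda)$.

The disc $B$ contains every zero of level $j$ whose $u_j$ has residue $\xi$. Each of these zeros has degree at least $2^{j-1}$ over $\LL$, so they belong to at most $r$ irreducible factors over $\LL$. Summing over $\xi$ and $j$ bounds the number of irreducible factors by $\sum_j\deg\bar V_j=\sum_{j\ge1}\alpha_j$.

It remains to exclude the case $\mu>1$, $r\le3$. Here (Q1) gives $\mu\ge3$, so \eqref{eq:count} forces $\mu=r=3$ and $n=2^{j-1}$. Thus every zero of $R$ in $B$ is conjugate to $y$ over $\LL$.

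Let $z^2=y$. The corresponding zero of $\eta$ has $m=2$, so the cubic term of the Laurent series in (Q1) vanishes. This is the algebraic identity
\[
\sum_{z'\ne z}\frac{\mu(z')}{(z-z')^5}=0,
\]
where $z'$ runs over the zeros of \eqref{eq:R} and $\mu(z')$ is the multiplicity. The term $z'=-z$ equals $3/(2z)^5$ and has valuation $-5$. Some other term must have valuation at most $-5$, so there is a zero $z'\ne\pm z$ with $v(z-z')\ge1$. Then $y'=z'^2$ is a zero of $R$ with $y'\neq y$ and $v(y'-y)\ge2$. It lies in $B$, and so it is conjugate to $y$.

The element $\pi=4/(y^2+1)$ has valuation $1/n$, and therefore generates $\LL(y)$. Let $\sum_{i=0}^na_iZ^i$ be its minimal polynomial over $\LL$. A second root is $4/(y'^2+1)=\pi(1+\varepsilon)$, where $\varepsilon\ne0$ and
\[
v(\varepsilon)=v(y^2-y'^2)-v(y'^2+1)\ge3-(2-2^{1-j})>1 .
\]
Hence
\[
\sum_{i=1}^na_i\pi^i\bigl((1+\varepsilon)^i-1\bigr)=0 .
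\]
Since $v(\varepsilon)>1$, we have $v((1+\varepsilon)^i-1)=v(i)+v(\varepsilon)$. So the $i$th term, if nonzero, has valuation congruent to $v(\varepsilon)+i/n$ modulo $\Z$. These valuations are distinct and the term $i=n$ is nonzero. The sum cannot vanish, which is a contradiction.
\end{proof}

\section{Partitions in a Box}

Theorem~\ref{thm:mult} also shows that failures of Veselov's property are rare, even among partitions with $r(\lambda)>3$. For $z\in\C$, take $G=\exp(zt-t^2/2)$ in the definition of $C_K$. Let $d_K$ be the least degree in $C_K$, and put $m_K=|K|-d_K$.

\begin{lemma}\label{lem:gaps}
Write $d=d_K$ and $m=m_K$. The gaps of $C_K$ are
\[
0,1,\dots,d-1\qquad\text{and}\qquad d+1,d+3,\dots,d+2m-1 .
\]
The polynomial \eqref{eq:R} vanishes at $z$ to order $m(m+1)/2$. If $z\ne0$, then $m(m+1)/2\le|K|$.
\end{lemma}

\begin{proof}
The operator $G^{-1}\circ\theta\circ G=\theta+zt-t^2$ preserves $C_K$ and raises degrees by $2$. There are $|K|$ gaps, so they are as listed.

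Since $\bg_n=\partial_z^n\bg_0$, the gaps are the orders of vanishing at $z$ that occur in the span of the polynomials $g_k$, $k\in K$. The order of the Wronskian is the sum of the gaps minus $\binom{|K|}2$, which equals $m(m+1)/2$. The last claim follows from Theorem~\ref{thm:mult} and Lemma~\ref{lem:r}.
\end{proof}

\begin{theorem}\label{thm:box}
Let $\ell,M\ge1$. Among the partitions with at most $\ell$ parts, each at most $M$, the proportion without Veselov's property is at most
\[
\frac{\ell^{3/2}\log_2(\ell+M)}{M+1}.
\]
\end{theorem}

\begin{proof}
Put $L=\ell+M$. The partitions in question correspond to the $\ell$-element subsets $K$ of $\{0,\dots,L-1\}$. Call $K$ \emph{bad} if $m_K\ge2$ for some $z\ne0$. For a set $K'$ with $\ell-1$ elements and $z\neq0$, call $k\notin K'$ an \emph{extension} of $(K',z)$ if $m_{K'}\ge1$ and $d_{K'\cup\{k\}}=d_{K'}$. We count extensions in two ways.

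First let $K$ be bad at $z$, and put $d=d_K$. Let $J$ be the set of $k\in K$ with $d_{K\setminus\{k\}}<d$. Each $k\in K\setminus J$ is an extension of $(K\setminus\{k\},z)$. We claim that $\tau=|J|$ is at most $\ell/4$.

Assume $\tau\ge1$. For $k\in J$ choose a nonzero $c_k\in C_{K\setminus\{k\}}$ of degree less than $d$. The coefficient of $t^k$ in $c_kG$ is nonzero, so the $c_k$ are linearly independent. They lie in $C_{K''}$, where $K''=K\setminus J$. Hence at least $\tau$ degrees below $d$ occur in $C_{K''}$. That space has $\ell-\tau>d-\tau$ gaps, so one of its gaps is at least $d$. By Lemma~\ref{lem:gaps}, its degrees below $d$ all have the same parity. Therefore $d-d_{K''}\ge2\tau-1$, and
\[
m_{K''}=m_K-\tau+(d-d_{K''})\ge\tau+1 .
\]
Lemma~\ref{lem:gaps} now gives $(\tau+1)(\tau+2)/2\le\ell-\tau$. So $2\ell\ge\tau^2+5\tau+2\ge8\tau$, as claimed.

Next fix $(K',z)$ with $m_{K'}\ge1$. The element $c\in C_{K'}$ of least degree is unique up to a scalar. The extensions are the $k\notin K'$ for which $cG$ has no term $t^k$. Adjoining $s$ of them to $K'$ increases $m$ by $s$. Thus $(s+1)(s+2)/2\le\ell-1+s$, and so $s\le\sqrt{2\ell}$.

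The set of extensions is unchanged under $z\mapsto-z$ and under Galois conjugation. It therefore depends only on the irreducible factor over $\Q$, of the polynomial $R$ attached to $K'$, that vanishes at $z^2$. By Theorem~\ref{thm:mult},
\begin{equation}\label{eq:double}
\frac{3\ell}4\,\#\{\text{bad }K\}\le\sqrt{2\ell}\,\sum_{K'}\sum_{j\ge1}\alpha_j(K'),
\end{equation}
where $K'$ runs over the $(\ell-1)$-element subsets of $\{0,\dots,L-1\}$.

Finally we average $\alpha_j(K')$. We have $\alpha_j=\sum_{0\le a<2^j}\delta_a(\delta_a+1)/2$. Here $\delta_a$ counts the elements of $K'$ congruent to $a+2^j$ modulo $2^{j+1}$ with sign $+1$, and those congruent to $a$ with sign $-1$. In particular $\alpha_j=0$ if $2^j\ge L$.

Let $n_a$ be the number of integers in $\{0,\dots,L-1\}$ congruent to $a$ modulo $2^j$, and let $e_a\in\{0,-1\}$ be the sum of their signs. Let $p_1=(\ell-1)/L$ and $p_2$ be the probabilities that a uniformly random $K'$ contains one given element and two given elements, respectively. Then
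\[
\mathbb E\,\delta_a=p_1e_a\le0,\qquad
\mathbb E\,\delta_a^2=p_1n_a+p_2(e_a^2-n_a)\le p_1n_a .
\]
Hence $\mathbb E\,\alpha_j\le\ell/2$. The double sum in \eqref{eq:double} is therefore at most $\binom L{\ell-1}\frac\ell2\log_2L$. Since $\binom L{\ell-1}=\binom L\ell\frac{\ell}{M+1}$ and $2\sqrt2/3<1$, the theorem follows.
\end{proof}

\section{The Stabilizer and the Minimal Order}

We first remove the hypothesis of simple zeros from the description of $\cS$ in \cite{GKKM}.

\begin{prop}\label{prop:stab}
A polynomial $f$ belongs to $\cS$ if and only if
\begin{equation}\label{eq:quasi}
f'(x_0)=f'''(x_0)=\dots=f^{(2m(x_0)-1)}(x_0)=0
\end{equation}
at every zero $x_0$ of $\eta$. The recurrence relation with eigenvalue $f$ then has order $2\deg f+1$.
\end{prop}

\begin{proof}
Multiplication by a polynomial satisfying \eqref{eq:quasi} preserves the conditions in (Q2), so such a polynomial lies in $\cS$. Conversely, let $f\in\cS$ and fix $x_0$. By Hermite interpolation and (Q2), there is a $p\in\cU$ with
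\[
(x-x_0)^me^{-x^2/2}p/\eta=1+O((x-x_0)^{2m}).
\]
Condition (Q2) for $fp$ at $x_0$ is then \eqref{eq:quasi}.

Comparing degrees, the largest shift in \eqref{eq:rec} is $j=\deg f$. By (Q3), the coefficient of $\hh(n',x)$ in $f\hh(n,x)$ is zero exactly when the coefficient of $\hh(n,x)$ in $f\hh(n',x)$ is zero. So no shift $j<-\deg f$ occurs.
\end{proof}

We can now state the main result. Recall that $\kappa$ is the number of rows of the $2$-core of $\lambda$, that $w_1$ is the number of even hook lengths, and that $N=\kappa(\kappa+1)/2+2w_1$.

\begin{theorem}\label{thm:main}
Put $\omega=2N+3$ if $\kappa=0$, and $\omega=4w_1+5$ if $\kappa\ge1$.
\begin{enumerate}
\item[(a)] The minimal order is at most $\omega$, with equality if and only if $\lambda$ has Veselov's property. In that case
\begin{equation}\label{eq:S}
\cS=\bigl\{f:\ f'\in R(2x^2)\bigl(x\,\C[x^2]+x^{2\kappa}\,\C[x^2]\bigr)\bigr\}.
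\end{equation}
\item[(b)] The minimal order equals $\omega$, and \eqref{eq:S} holds, whenever $r(\lambda)\le3$. This covers cases {\rm(i)--(iii)} of Lemma~\ref{lem:r}, and in particular all partitions with at most three parts.
\item[(c)] The same conclusions hold for all but a proportion $\ell^{3/2}\log_2(\ell+M)/(M+1)$ of the partitions in an $\ell\times M$ box.
\item[(d)] For every $\lambda$ with $w_1>0$, the minimal order is at least $4w_1/r(\lambda)+3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\lambda$ has Veselov's property. At the nonzero zeros, \eqref{eq:quasi} says that $f'=R(2x^2)g(x)$ for a polynomial $g$. At the origin $m=\kappa$, and $R(2x^2)$ is even and does not vanish there. So the remaining conditions say that $g$ has no terms $1,x^2,\dots,x^{2\kappa-2}$. This is \eqref{eq:S}. The least positive degree in $\cS$ is $2w_1+1$ if $\kappa=0$, and $2w_1+2$ otherwise. By Proposition~\ref{prop:stab}, the minimal order is $\omega$.

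Suppose instead that some nonzero zero is multiple. For even $f$, the conditions \eqref{eq:quasi} are vacuous at the origin and are the same at $x_0$ and $-x_0$. Summing over the pairs $\pm x_0$ of nonzero zeros, their number is
\[
\sum m(x_0)<\sum\frac{m(x_0)(m(x_0)+1)}2=w_1 .
\]
Hence $\cS$ contains a nonzero combination of $x^2,x^4,\dots,x^{2w_1}$. The minimal order is then at most $4w_1+1<\omega$. This proves (a).

Parts (b) and (c) follow from (a) and Theorems~\ref{thm:mult} and~\ref{thm:box}. For (d), Theorem~\ref{thm:mult} shows that $\eta$ has at least $2w_1/r(\lambda)$ distinct zeros, and $f'$ vanishes at each of them.
\end{proof}

\section{Examples}

\subsection{A Multiple Zero at the Origin}

We have $\omega=2N+3$ when $\kappa\le1$, and $\omega<2N+3$ when $\kappa\ge2$. So the formula $2N+3$ cannot hold for every partition. The smallest instance is $K=\{1,3\}$, where $N=3$ and $\eta$ is a multiple of $x^3$. Here $\cS=\C[x^2,x^5]$, and the minimal order is $5$ rather than $9$. For $n=1,3,5,6,7,\dots$ the shortest relation is
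\[
x^2\hh(n,x)=\frac{n-4}{4n}\,\hh(n+2,x)+\Bigl(n-\frac52\Bigr)\hh(n,x)+(n-1)(n-2)\,\hh(n-2,x).
\]

\subsection{Arithmetic Progressions}

Let $K=\{l,l+q,\dots,l+(\ell-1)q\}$, where $q=2^n$ and $0<l<q$. Then $\lambda$ is a $q$-core, so $r_j=0$ for $j\ge n$. For $j<n$, the set $K$ lies in a single class modulo $2^{j-1}$, so $r_j\le1$. Veselov's property therefore holds whenever the difference $q$ is a power of $2$. The case $q=4$ is \cite[Theorem 1.1(iii)]{WZ}.

\subsection{Even Partitions}

The weight $e^{-x^2}/\eta^2$ is regular on the real line when the nonzero parts of $\lambda$ come in equal pairs \cite{GGM}. Then $\kappa=0$, so the conjectured minimal order $2N+3$ is equivalent to Veselov's property. Theorem~\ref{thm:main}(b) establishes it for $(a,a,1,1,\dots,1,1)$, and for all even partitions with at most three hook lengths divisible by $8$.

Now let $\ell=4$. For a one-part partition $(n)$, the number $\alpha_i$ is the coefficient of $2^i$ in the binary expansion of $n$. So $r_j=4$ only if $k_1,\dots,k_4$ are distinct modulo $2^{j-1}$ and all contain $2^j$ in their binary expansions. For example, let $K=\{k,k+1,k',k'+1\}$ with $k$ and $k'$ even and distinct. The minimal order is $2N+3$ whenever the binary expansions of $k$ and $k'$ share no term $2^j$ with $j\ge3$.

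\section{Closing Remarks}

By Theorem~\ref{thm:main}(a), the minimal order problem is equivalent to Veselov's conjecture, one partition at a time. By Lemma~\ref{lem:gaps}, the conjecture says that for $z\ne0$ and a nonzero polynomial $c$, the series $c(t)\exp(zt-t^2/2)$ has at most $\deg c+1$ vanishing coefficients.

This statement remains unproved in general. The proportion in Theorem~\ref{thm:box} tends to zero when $\ell\le M^{2/3-\varepsilon}$. However, that theorem gives no information when $\ell$ and $M$ are comparable, nor about thin families such as the even partitions.

The proof of Theorem~\ref{thm:mult} does restrict a possible counterexample. Under every embedding into $\C_2$, a multiple zero of $R$ must have level $j\ge3$, and at least four of the factors $F_\nu$ of $V_j$ must vanish at the residue of $u_j$. To separate the zeros contributed by these factors, one would need terms of $S_\lambda$ beyond those in Lemma~\ref{lem:lead}.

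\end{document}
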